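\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bz}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathcal G}
\newcommand{\diagram}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\kb}[1]{[\![#1]\!]}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\begin{document}

\title[The values of $\kappa$]{The values of the annular refinement of the transverse element in Khovanov homology}
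\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubbard and Saltz defined a conjugacy class invariant $\kappa$ of braids from the annular filtration on the Khovanov complex, and showed that it can grow by $2$ under positive stabilization. We show that whenever $\kappa$ is finite, positive stabilizations raise it to every larger even number. We also show that the transverse invariant $\kmin$, the least value of $\kappa$ on a transverse isotopy class, takes every positive even value. The lower bound on $\kmin$ comes from the module structure on Khovanov homology. We determine the range of $\kappa$ on the braid group $B_n$ for odd $n$, and for every $n$ when the coefficients have characteristic other than two. As a consequence, every link has braid representatives for which the spectral sequence from annular Khovanov homology to Khovanov homology is arbitrarily long.
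\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Transverse links in the standard contact $S^3$ correspond to braids up to conjugation and positive stabilization \cite{OS,Wr}. Plamenevskaya \cite{Pl} used this correspondence to find a transverse invariant in Khovanov homology. It is the class of the cycle $\psi$ which labels every circle of the braidlike resolution by $v_-$.

The braid axis gives the Khovanov complex an extra grading $k$, which the differential does not increase \cite{APS,Ro}. For $\beta\in B_n$, let $\G_j(\beta)$ be the subcomplex spanned by the generators with $k\le -n+2j$. The bottom level $\G_0$ is spanned by $\psi$. Hubbard and Saltz proposed to record the level at which $\psi$ dies. As in their paper, coefficients are in $\F=\bz/2\bz$ unless we say otherwise.

\begin{Def*}\cite{HS}
For a braid $\beta$, let
\[ \kappa(\beta)=2\min\{j : \psi \text{ is a boundary in } \G_j(\beta)\}, \]
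with $\kappa(\beta)=\infty$ if $[\psi]\neq0$. For a transverse link $T$, let $\kmin(T)$ be the least value of $\kappa$ on the braids representing $T$.
\end{Def*}

\begin{Thm*}\cite{HS}
Conjugate braids have the same $\kappa$. If $\beta'$ is a positive stabilization of $\beta$, then
\begin{equation}\label{eq:step}
\kappa(\beta)\le\kappa(\beta')\le\kappa(\beta)+2,
\end{equation}
and there is an example with $\kappa(\beta)=2$ and $\kappa(\beta')=4$.
\end{Thm*}

The example was found by computer. The largest finite value of $\kappa$ computed in \cite{HS} is $4$, and we know of no larger one in the literature. Nor do we know of an earlier example with $2<\kmin<\infty$. Without one, $\kmin$ might only record whether $[\psi]$ vanishes.

Our first result says that every value allowed by the monotonicity in \eqref{eq:step} is reached, starting from any braid.

\begin{Thm}\label{thm:stab}
Let $\beta$ be a braid with $\kappa(\beta)<\infty$. For every even $K\ge\kappa(\beta)$, some sequence of positive stabilizations turns $\beta$ into a braid with $\kappa=K$. Thus if $[\psi(T)]=0$, the values of $\kappa$ on the braids representing $T$ are exactly
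\[ \kmin(T),\quad \kmin(T)+2,\quad \kmin(T)+4,\quad\dots \]
\end{Thm}

Large values of $\kappa$ are not always an artifact of stabilization. For $r\ge0$ let
\[ \tau_r=(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{r+1}\sigma_r)\cdot(\sigma_r\sigma_{r+1})\cdots(\sigma_2\sigma_3)(\sigma_1\sigma_2)\in B_{r+2}, \]
with $\tau_0=1$. In this pure braid the first two strands travel together once around the other $r$. Put
\[ \beta_r=\sigma_1^{-(2r+1)}\tau_r . \]

\begin{Thm}\label{thm:min}
For every $r\ge1$ we have $\kmin(\bar\beta_r)=\kappa(\beta_r)=2r$.
\end{Thm}

Together, the two theorems classify the sets of values that $\kappa$ takes on transverse isotopy classes. They are $\{\infty\}$ and the sets $\{2r,2r+2,\dots\}$ with $r\ge1$, and all of these occur.

Hubbard and Saltz observed that a finite value of $\kappa$ on $B_n$ is at most $2n-2$. Whether this bound is attained depends on the coefficients. Write $\kappa^{\K}$ for the invariant defined in the same way over a field $\K$.

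\begin{Thm}\label{thm:range}
\leavevmode
\begin{enumerate}[(i)]
\item For $n\ge3$, $\kappa$ takes each of the values $2,4,\dots,2n-4$ on $B_n$. If $n$ is odd, it takes no other finite value.
\item If $\K$ has characteristic other than two, then for every $n\ge2$ the finite values of $\kappa^{\K}$ on $B_n$ are exactly $2,4,\dots,2n-2$.
\end{enumerate}
\end{Thm}

The filtration by $k$ gives a spectral sequence from annular Khovanov homology $\AKh$ to $\Kh$. Hunt, Keese, Licata, and Morrison \cite{HKLM} conjectured that none of its differentials lowers $k$ by more than $2$, and \cite{HS} exhibits one which lowers $k$ by $4$. There is no bound, even within a single link type.

\begin{Cor}\label{cor:ss}
For every oriented link $L$ and every $j\ge1$, there is a closed braid isotopic to $L$ whose spectral sequence from $\AKh$ to $\Kh$ has a non-zero differential lowering $k$ by exactly $2j$.
\end{Cor}

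We prove Theorem \ref{thm:stab} in Section \ref{sec:stab}. One ingredient is the inequality $\kappa(\alpha\beta)\ge\min\{\kappa(\alpha),\kappa(\beta)\}$. It refines the theorem of Etnyre and Van Horn-Morris that the braids with $[\psi]\ne0$ form a monoid \cite[Theorem 7.6]{EV}, and its proof is modeled on Baldwin's comultiplication in Floer homology \cite{Ba}. The other ingredient is a family of unknots with large $\kappa$. We analyze these using the description of extreme Khovanov homology due to Gonz\'alez-Meneses, Manch\'on, and Silvero \cite{GMS}.

To bound $\kmin$ from below one must control all braid representatives at once. In Section \ref{sec:lambda} we define a transverse invariant $\lambda$ with $2\lambda\le\kmin$. It is built from the action of basepoints on Khovanov homology \cite{Kh2,HN}, which Grigsby and Wehrli \cite{GW} have used together with $\psi$ for a different purpose. Section \ref{sec:examples} treats the braids $\beta_r$. The first of them is $\Delta^2\sigma_1^{-5}\in B_3$, and it was already known by calculation that $[\psi]$ vanishes for $\Delta^2\sigma_1^{-m}$ when $m$ is large \cite{HL}. In the same section we answer a question from \cite{HS} about the braids of Khandhawit and Ng. Section \ref{sec:coeff} deals with other coefficients.

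Three questions are not settled here. We do not show that $\kmin$ is effective, that is, that it separates two transverse links with the same classical invariants; see \cite{LNS,HL} for the history of this problem for $\psi$. The link $\bar\beta_r$ has $r+1$ components, and we do not know whether a transverse \emph{knot} can have $2<\kmin<\infty$. Finally, over $\F$ and for even $n\ge4$, Theorem \ref{thm:range} leaves the single value $2n-2$ undecided.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Kh1,BN}. Let $V$ be the vector space with basis $v_+,v_-$. For a diagram $\diagram$, let $\kb{\diagram}$ be the Khovanov complex without its overall grading shift. A \emph{generator} is a complete resolution with a label $v_\pm$ on each circle. If $i$ crossings are $1$-resolved, its bidegree is
\[ (h,q)=(i,\ i+\#v_+-\#v_-). \]
The shift $[a]\{b\}$ raises $h$ by $a$ and $q$ by $b$.

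Write $e_i$ for the cup-cap tangle on strands $i$ and $i+1$. The $0$-resolution of $\sigma_i$ is the identity and its $1$-resolution is $e_i$. For $\sigma_i^{-1}$ the two are exchanged. A word in the $\sigma_i^{\pm1}$ and $e_i$ will also stand for the diagram of its closure. If $\beta$ is an $n$-strand braid word with $c$ negative letters, set
\[ \CKh(\beta)=\kb{\beta}[-c]\{-c\}. \]
Then $h$ is the usual homological grading, while $q$ differs from the usual quantum grading by the exponent sum of $\beta$. The cycle $\psi$ has bidegree $(0,-n)$.

We draw diagrams on $S^2$ with two marked points, $0$ and $\infty$, where the braid axis meets the sphere. A circle is \emph{non-trivial} if it separates them and \emph{trivial} otherwise. The grading $k$ is $\#v_+-\#v_-$, counted over non-trivial circles only. Saddles, cups, and caps which avoid the marked points do not increase $k$ \cite{Ro}, \cite[Section 3]{HS}. We call such maps \emph{filtered}, and write $\gr$ for the associated graded complex. Only the braidlike resolution has $n$ non-trivial circles, and it has $h=0$. Hence
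\begin{equation}\label{eq:top}
\text{every chain with $h=-1$ lies in $\G_{n-1}$.}
\end{equation}

A point $p\in\diagram$ away from the crossings gives a filtered chain map $x_p$ of bidegree $(0,-2)$. It acts on the circle through $p$ by $v_+\mapsto v_-\mapsto0$. We call these maps \emph{dots}. They commute and square to zero. If $p$ and $p'$ lie on one strand on either side of a crossing, then
\begin{equation}\label{eq:slide}
x_p+x_{p'}=d\eta+\eta d,
\end{equation}
where $\eta$ is the saddle from the $1$-resolution of that crossing back to its $0$-resolution \cite{HN}. So the action of $x_p$ on homology depends only on the component containing $p$.

A Reidemeister move in a disk induces a homotopy equivalence which commutes with the dots outside the disk. The maps and homotopies are made of saddles, cups, and caps in the disk \cite{BN}, so they are filtered if the disk avoids the marked points. The third move causes no grading shift. If $\diagram'$ is obtained by simplifying $\diagram$, then $\kb{\diagram}$ is equivalent to
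\begin{align*}
&\kb{\diagram'}\{-1\} &&\text{for a kink whose $0$-resolution has a small circle,}\\
&\kb{\diagram'}[1]\{2\} &&\text{for a kink whose $1$-resolution has a small circle,}\\
&\kb{\diagram'}[1]\{1\} &&\text{for a Reidemeister 2 move.}
\end{align*}
In the first case, with the kink at $p$, the equivalence $\kb{\diagram'}\{-1\}\to\kb{\diagram}$ is
\begin{equation}\label{eq:rho}
\rho(y)=y\otimes v_-+x_py\otimes v_+,
\end{equation}
where the last factor belongs to the small circle.

A \emph{positive stabilization} of $\beta\in B_n$ is a braid conjugate to $\beta'\sigma_n\in B_{n+1}$, where $\beta'$ is conjugate to $\beta$. Equivalently, it is conjugate to $\beta\gamma\sigma_n\gamma^{-1}$ for some $\gamma\in B_n$.

Besides the theorem quoted in the introduction, we use three simple facts about $\kappa$. A negative stabilization has $\kappa=2$ \cite[Section 4.2]{HS}. A positive braid has $\kappa=\infty$, since its complex has no chains with $h<0$. Lastly, the inclusion $B_n\subset B_{n+1}$ preserves $\kappa$. Indeed, it replaces $\CKh(\beta)$ by $\CKh(\beta)\otimes V$, and the chain maps $y\mapsto y\otimes v_-$ and $y\otimes v_-+y'\otimes v_+\mapsto y$ respect both $\psi$ and the levels $\G_j$.

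\section{Positive stabilization}\label{sec:stab}

\subsection{Products}

\begin{Prop}\label{prop:product}
For $\alpha,\beta\in B_n$ we have $\kappa(\alpha\beta)\ge\min\{\kappa(\alpha),\kappa(\beta)\}$.
\end{Prop}

\begin{proof}
The closure of $\alpha\beta$ consists of two boxes joined by two bundles of $n$ parallel arcs. Pinch the bundles together across the disk containing $\infty$, using $n$ successive saddles. The result is the disjoint union of the closures of $\alpha$ and $\beta$, so we obtain a chain map
\[ \mu:\CKh(\alpha\beta)\to\CKh(\alpha)\otimes\CKh(\beta). \]
In the braidlike resolution every one of these saddles splits a circle. Hence $\mu(\psi)=\psi\otimes\psi$.

After the saddles, $0$ lies in the region between the two closures. The disk containing $\infty$ has been cut into two parts, one encircled by each closure. We may place $\infty$ in either part without changing $\mu$ or the grading $k$ on $\CKh(\alpha\beta)$. If it lies in the part encircled by $\bar\alpha$, then $\bar\alpha$ is a closed braid about the axis and all circles coming from $\bar\beta$ are trivial. As saddles are filtered, $\mu(\G_j(\alpha\beta))\subset\G_j(\alpha)\otimes\CKh(\beta)$. The other placement gives $\mu(\G_j(\alpha\beta))\subset\CKh(\alpha)\otimes\G_j(\beta)$. Intersecting,
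\[ \mu(\G_j(\alpha\beta))\subset\G_j(\alpha)\otimes\G_j(\beta). \]
So if $\psi$ is a boundary in $\G_j(\alpha\beta)$, then $\psi\otimes\psi$ is a boundary in $\G_j(\alpha)\otimes\G_j(\beta)$. By the K\"unneth formula, $\psi$ is a boundary in one of the two factors.
\end{proof}

\subsection{A family of unknots}

For $N\ge1$ put $m=2N-1$, and define $g_N\in B_{2N}$ by
\[ g_N=(\sigma_1^{-1}\sigma_3^{-1}\cdots\sigma_m^{-1})\,(\sigma_2\sigma_3\cdots\sigma_m)\,(\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{m-1}^{-1})\,(\sigma_1\sigma_2\cdots\sigma_{m-1}). \]
For example, $g_1=\sigma_1^{-1}$ and $g_2=\sigma_1^{-1}\sigma_3^{-1}\sigma_2\sigma_3\sigma_2^{-1}\sigma_1\sigma_2$.

\begin{Lem}\label{lem:destab}
The braid $g_N$ is obtained from $\sigma_1^{-1}\in B_2$ by $2N-2$ positive stabilizations.
\end{Lem}

\begin{proof}
Let $N\ge2$. Commute $\sigma_m^{-1}$ to the right until it meets $\sigma_{m-1}\sigma_m$, and apply the relation $\sigma_m^{-1}\sigma_{m-1}\sigma_m=\sigma_{m-1}\sigma_m\sigma_{m-1}^{-1}$. The only letter of index $m$ is now a single $\sigma_m$. Destabilizing leaves
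\[ (\sigma_1^{-1}\sigma_3^{-1}\cdots\sigma_{m-2}^{-1})(\sigma_2\sigma_3\cdots\sigma_{m-2})(\sigma_2^{-1}\sigma_4^{-1}\cdots\sigma_{m-1}^{-1})(\sigma_1\sigma_2\cdots\sigma_{m-1}). \]
The same step, applied to $\sigma_{m-1}^{-1}$ and the final letters $\sigma_{m-2}\sigma_{m-1}$, leaves $g_{N-1}$.
\end{proof}

\begin{Prop}\label{prop:unknot}
$\kappa(g_N)=2N$.
\end{Prop}

\begin{proof}
Put $n=2N$. The crossings $\sigma_i^{\pm1}$ form \emph{column} $i$, which lies between the $i$th and $(i+1)$st circles of the braidlike resolution. Column $i$ has one negative crossing, which we call $c_i$. For odd $i$, let $a_i$ and $b_i$ be the letters $\sigma_i$ in the second and fourth factors of $g_N$, respectively. For even $i$, let them be the letters $\sigma_i$ in the fourth and second factors, respectively. All of these exist except $a_1$ and $b_m$. For either parity of $i$, the crossings which touch circle $i+1$ do so in the cyclic order
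\begin{equation}\label{eq:order}
c_i,\quad a_i,\quad b_{i+1},\quad c_{i+1},\quad b_i,\quad a_{i+1}.
\end{equation}

A resolution is described by the set $S\subset\{1,\dots,m\}$ of those $i$ for which $c_i$ is $0$-resolved, together with the set $I$ of $1$-resolved positive crossings. The resolution $(S,\emptyset)$ is obtained by banding circle $i$ to circle $i+1$ for each $i\in S$, so it has $n-|S|$ circles. Therefore $(S,I)$ has at most $n-|S|+|I|$ circles, and it has $h=|I|-|S|$. It follows that every generator has $q\ge-n$, with equality exactly when there are $n-|S|+|I|$ circles and all are labeled $v_-$. Let $X$ be the summand of $\CKh(g_N)$ with $q=-n$. It contains $\psi$, so $\kappa$ can be computed in $X$.

By Lemma \ref{lem:destab} and \eqref{eq:step}, $\psi$ is a boundary. Every generator of $X$ has $k\le0$, so $\kappa(g_N)\le2N$.

For the lower bound, note that the differential never enlarges $S$. So there are subcomplexes $X_0\subset X'\subset X$, where $X_0$ is spanned by the generators with $S=\emptyset$ and $X'$ by those with $S\ne\{1,\dots,m\}$. A resolution with $S=\{1,\dots,m\}$ contains the tangle $e_1e_3\cdots e_m$, and so has no non-trivial circles. Its generators have $k=0$. Thus $X\cap\G_{N-1}\subset X'$, and it is enough to show that $\psi$ is not a boundary in $X'$. It is not a boundary in $X_0$, which is supported in $h\ge0$. We will show that $X'/X_0$ is acyclic.

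Filter $X'/X_0$ by $|S|$. The associated graded complex is a sum of complexes $X_S$, one for each non-empty proper subset $S$, and we describe these as in \cite{GMS}. Regard each positive crossing as a chord attached to the circles of $(S,\emptyset)$. Call it \emph{admissible} if both its ends are on one circle. This happens exactly when its column is in $S$. Two admissible chords are \emph{interlaced} if their ends alternate along one circle. Surgery along $I$ creates $|I|$ new circles if and only if the chords of $I$ are admissible and no two are interlaced. Such sets $I$ form a basis of $X_S$, and the differential adds one chord in all possible ways. If some admissible chord is interlaced with no other, then adding that chord exhibits $X_S$ as the cone of an identity map, and $X_S$ is acyclic.

It remains to find such a chord. Two chords in the same column are disjoint and lie on the same side of their circle, so they are not interlaced. Suppose chords in columns $i$ and $l\ge i+2$ lie on the same circle. The band at $c_{i+1}$ divides that circle into two arcs, each containing both ends of one chord, so again they are not interlaced. Finally, let $s$ and $t$ be chords in columns $i,i+1\in S$. Collapse the arc coming from circles $\le i$ to the point $c_i$, and the arc coming from circles $\ge i+2$ to the point $c_{i+1}$. This shows that $s$ and $t$ are interlaced exactly when the pairs $\{c_i,s\}$ and $\{c_{i+1},t\}$ alternate in \eqref{eq:order}. That happens only for $s=b_i$ and $t=a_{i+1}$.

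Since $S$ is non-empty and proper, there is an $i$ with $1\le i<m$ such that exactly one of $i$ and $i+1$ is in $S$. If $i\in S$, then $b_i$ is the chord we need. If $i+1\in S$, then $a_{i+1}$ is.
\end{proof}

\subsection{Arbitrary braids}

We now stabilize a braid so as to replace each of its negative crossings by a copy of $g_N$.

\begin{Prop}\label{prop:grow}
Let $\beta$ be a braid word with $c$ negative letters and let $N\ge1$. Some sequence of $c(2N-2)$ positive stabilizations turns $\beta$ into a braid with $\kappa\ge2N$.
\end{Prop}

\begin{proof}
Call a braid \emph{good} if it has $\kappa\ge2N$. Positive braids are good. Goodness is preserved by conjugation, by the inclusions $B_n\subset B_{n+1}$, and, by Proposition \ref{prop:product}, under products. By Lemma \ref{lem:destab} and Proposition \ref{prop:unknot}, $g_N$ is conjugate to a good braid
\[ g=\sigma_1^{-1}t_2t_3\cdots t_{2N-1},\qquad t_i=\gamma_i\sigma_i\gamma_i^{-1},\quad\gamma_i\in B_i. \]

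Moving the positive letters to the left, we can write $\beta=\pi\omega_1\cdots\omega_c\in B_n$, where $\pi$ is good and each $\omega_i$ is conjugate to $\sigma_1^{-1}$. We prove the statement for all braids of this form, by induction on $c$. There is nothing to prove if $c=0$.

If $c>0$, conjugate $\beta$ so that $\omega_c=\sigma_{n-1}^{-1}$. Define $f:B_{2N}\to B_{n+2N-2}$ by $f(\sigma_i)=\sigma_{i+n-2}$. Then $f(t_i)$ is the conjugate of $\sigma_{i+n-2}$ by an element of $B_{i+n-2}$. Hence
\[ \beta'=\beta f(t_2)\cdots f(t_{2N-1})=\pi\omega_1\cdots\omega_{c-1}f(g) \]
is obtained from $\beta$ by $2N-2$ positive stabilizations. The map $f$ is conjugate to the standard inclusion, so $f(g)$ is good. Moving $f(g)$ to the left, we write $\beta'$ as the good braid $\pi f(g)$ followed by $c-1$ conjugates of $\sigma_1^{-1}$. The inductive hypothesis applies to $\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
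Apply Proposition \ref{prop:grow} with $2N=K$. By \eqref{eq:step}, each stabilization in the resulting sequence raises $\kappa$ by $0$ or $2$, so some braid in the sequence has $\kappa=K$. For the second statement, start from a braid realizing $\kmin(T)$, and recall that $\kappa$ is finite on every representative of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
A negatively stabilized braid representative of $L$ has $\kappa=2$. By Theorem \ref{thm:stab}, $L$ therefore has a representative with $\kappa=2j$. After the differentials which lower $k$ by at most $2i$, the part of the spectral sequence with $k=-n$ is $\G_0/(\G_0\cap d\G_i)$. This is non-zero for $i=j-1$ and zero for $i=j$.
\end{proof}

\section{Definition and invariance of $\lambda$}\label{sec:lambda}

Let $\beta$ be a braid word whose closure has $\ell$ components. Let $R$ be the quotient of the polynomial ring over $\F$, with one variable for each component, by the squares of the variables. Let $\mm\subset R$ be the ideal generated by the variables. Set
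\[ M(\beta)=H\big(\CKh(\beta)/\F\psi\big), \]
and let $\partial:M(\beta)\to\F\psi\cong\F$ be the connecting homomorphism. A class with $\partial u=1$ is represented by a chain $y$ with $dy=\psi$.

Every dot kills $\psi$. So does the homotopy $\eta$ of \eqref{eq:slide}. Indeed, a positive crossing is already $0$-resolved in $\psi$, and at a negative crossing $\eta$ merges two circles labeled $v_-$. Thus \eqref{eq:slide} holds on the quotient complex. The dots make $M(\beta)$ into an $R$-module, and the module structure does not depend on the choice of a point on each component.

\begin{Def}
Let
\[ \lambda(\beta)=\min\{j\ge0 : \text{some } u\in M(\beta) \text{ has } \partial u=1 \text{ and } \mm^{j+1}u=0\}, \]
with $\lambda(\beta)=\infty$ if $\psi$ is not a boundary.
\end{Def}

\begin{Prop}\label{prop:invariance}
$\lambda(\beta)$ depends only on the transverse isotopy class of $\bar\beta$.
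\end{Prop}

\begin{proof}
By the transverse Markov theorem \cite{OS,Wr}, it suffices to consider braidlike Reidemeister 2 and 3 moves and the move $\beta\mapsto\beta\sigma_n$. Choose a point on each component outside the disk of the move. The associated homotopy equivalence commutes with the dots at these points. It also takes $\psi$ to $\psi$. For the last move this is visible in \eqref{eq:rho}. For the others it holds because a filtered homotopy equivalence restricts to a homotopy equivalence on $\G_0=\F\psi$. By the five lemma we obtain an isomorphism of $R$-modules $M(\beta)\to M(\beta')$ which commutes with $\partial$.
\end{proof}

\begin{Prop}\label{prop:bound}
For every transverse link $T$ we have $2\lambda(T)\le\kmin(T)$.
\end{Prop}

\begin{proof}
Let $\beta\in B_n$ represent $T$, and suppose that $dy=\psi$ with $y\in\G_j(\beta)$. Take a radial arc from $0$ to $\infty$ which meets the diagram in $n$ points away from the crossings. Every component meets this arc, so we may place all the dots on it.

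Consider a generator of $\G_j$ with $e$ non-trivial circles, $s$ of which are labeled $v_+$. Then $2s-e\le-n+2j$, that is,
\[ s+\frac{n-e}{2}\le j. \]
Each non-trivial circle meets the arc at least once, and a trivial circle which meets the arc does so at least twice. Hence at most $(n-e)/2$ trivial circles meet the arc. Altogether, at most $j$ of the circles meeting the arc are labeled $v_+$, so any product of $j+1$ of our dots kills the generator. Thus $\mm^{j+1}y=0$, and $\lambda(T)=\lambda(\beta)\le j$.
\end{proof}

\begin{Rem*}
Since $\mm^{\ell+1}=0$, a finite value of $\lambda$ is at most $\ell$. This is why our examples have many components, and why the method gives no information about knots.
\end{Rem*}

\section{Examples and the range of $\kappa$}\label{sec:examples}

\subsection{Main example}

For $r,m\ge0$ let $C(r,m)=\CKh(\sigma_1^{-m}\tau_r)$. Throughout this subsection $n=r+2$, and we abbreviate $C(r,m)$ to $C_m$ when $r$ is fixed. Thus $\CKh(\beta_r)=C_{2r+1}$. Place dots on the closing arcs of the diagram: $x_0$ on the first strand, and $x_1,\dots,x_r$ on strands $3,\dots,r+2$.

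For $m\ge1$, resolving the first negative crossing gives an exact sequence
\begin{equation}\label{eq:ses}
0\to C_{m-1}\to C_m\to Q_m\to0,\qquad Q_m=\kb{e_1\sigma_1^{1-m}\tau_r}[-m]\{-m\}.
\end{equation}
The maps preserve $h$, $q$, and $k$ and commute with the dots. The inclusion takes $\psi$ to $\psi$. Write $\delta:H(Q_m)\to H(C_{m-1})$ for the connecting map.

\begin{Lem}\label{lem:Q}
There is a filtered homotopy equivalence, commuting with the dots,
\[ Q_m\simeq V^{\otimes(r+1)}[2r-m]\{2r+1-2m\}. \]
The right side is the complex of one trivial circle, carrying $x_0$, and $r$ non-trivial circles, carrying $x_1,\dots,x_r$. Consequently:
\begin{enumerate}[(i)]
\item $H^{-1}(\gr C_{2r})=0$;
\item the map $H^0(C_0)\to H^0(C_m)$ is injective for $m\le2r$ and bijective for $m\le2r-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
In $e_1\sigma_1^{1-m}\tau_r$, the $m-1$ negative crossings can be removed one at a time as kinks, each contributing $\{-1\}$. The turnback can then be pulled through $\tau_r$ by $2r$ Reidemeister 2 moves, each contributing $[1]\{1\}$. These moves avoid the marked points and the dots, and they leave the closure of $e_1$. This gives the equivalence.

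In particular, $H(Q_m)$ and $H(\gr Q_m)$ are supported in $h=2r-m$. The complex $C_0$ is supported in $h\ge0$. Now (i) and (ii) follow from the long exact sequences of \eqref{eq:ses} and of its associated graded sequence.
\end{proof}

\begin{Lem}\label{lem:theta}
For $m\ge2$, the composite
\[ \theta_m:H(Q_m)\xrightarrow{\ \delta\ }H(C_{m-1})\to H(Q_{m-1}) \]
is zero.
\end{Lem}

\begin{proof}
Let $w=\sigma_1^{2-m}\tau_r$, so that $Q_m$ and $Q_{m-1}$ are shifts of $\kb{e_1\sigma_1^{-1}w}$ and $\kb{e_1w}$. In the diagram $e_1w$, let $p$ lie on the arc of $e_1$ which is attached to the beginning of $w$, and let $p'$ lie on the other arc of $e_1$. By \eqref{eq:rho}, each class in $H(Q_m)$ is represented by
\[ \rho(y)=y\otimes v_-+x_py\otimes v_+ \]
for some cycle $y$ of $\kb{e_1w}$. This chain lies in the partial resolution $e_1e_1w$, and its last factor belongs to the circle between the two copies of $e_1$. The map $\theta_m$ is induced by the saddle at the first $e_1$, which merges that circle with the arc through $p'$. So $\theta_m[\rho(y)]=[x_{p'}y+x_py]$. This is zero because $p$ and $p'$ lie on the same component.
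\end{proof}

The next lemma uses a different resolution, one which removes the $r$ encircled strands one at a time.

\begin{Lem}\label{lem:vanish}
$H^{-1,q}(C(r,2r+1))=0$ for all $q>-n$.
\end{Lem}

\begin{proof}
Suppose $r\ge1$ and $m\ge2$. Write $\tau_r=\tau'\,\sigma_{r+1}\sigma_r\sigma_r\sigma_{r+1}\,\tau''$, where $\tau'\tau''=\tau_{r-1}$ and $\tau'\sigma_r=\sigma_1\tau'$. Resolve one of the two middle letters $\sigma_r$.

The $0$-resolution replaces the four middle letters by $\sigma_{r+1}\sigma_r\sigma_{r+1}=\sigma_r\sigma_{r+1}\sigma_r$. This destabilizes to $\sigma_r^2$, leaving the braid $\sigma_1^{2-m}\tau_{r-1}$. So the corresponding quotient complex of $C(r,m)$ is equivalent to
\[ C(r-1,m-2)\{-1\}. \]

The $1$-resolution replaces them by $\sigma_{r+1}\sigma_re_r\sigma_{r+1}$, with a shift of $[1]\{1\}$. Removing the kink $\sigma_r$ contributes $[1]\{2\}$ and leaves $\sigma_{r+1}e_r\sigma_{r+1}$. Once the last strand is closed up, these two crossings bound a bigon. One of them is joined to both incoming strands $r,r+1$, and the other to both outgoing strands. At each of them the $0$-resolution is the turnback. So, ignoring the axis, this tangle is planar isotopic to $\sigma_r^{-2}$, and we are left with the braid $\sigma_1^{-m-2}\tau_{r-1}$. It has two more negative letters than before, which contributes a further $[2]\{2\}$. So the corresponding subcomplex of $C(r,m)$ is equivalent to
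\[ C(r-1,m+2)[4]\{5\}. \]

Apply this $r$ times, starting from $m=2r+1$. Choosing the subcomplex $s$ times and the quotient $r-s$ times leads to $C(0,4s+1)[4s]\{6s-r\}$. The long exact sequences give
\begin{equation}\label{eq:count}
\dim H^{-1,q}(C(r,2r+1))\le\sum_{s=0}^r\binom rs\dim H^{-4s-1,\ q+r-6s}(C(0,4s+1)).
\end{equation}
The term $s=0$ vanishes, because $\sigma_1^{-1}$ closes to the unknot. For $s\ge1$, the complex $C(0,4s)$ has no chains with $h=-4s-1$. So by \eqref{eq:ses} and Lemma \ref{lem:Q} with $r=0$,
\begin{equation}\label{eq:embed}
H^{-4s-1}(C(0,4s+1))\ \text{ embeds in }\ V\{-8s-1\}.
\end{equation}
The $s$th term can therefore be non-zero only if $q+r-6s\le-8s$, and then $q\le-r-2s\le-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Fix $r\ge1$ and write $C=C_{2r+1}$ and $Q=Q_{2r+1}$. The dots $x_0,\dots,x_r$ lie on the $r+1$ different components of $\bar\beta_r$. By Lemma \ref{lem:Q}, $H(Q)$ is a free $R$-module on one generator $\one=v_+\otimes\cdots\otimes v_+$, of bidegree $(-1,-n+2)$.

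\emph{Step 1: $\psi$ is a boundary.} By Lemma \ref{lem:vanish}, $\one$ does not lift to $H(C)$. So $\delta\one\in H^0(C_{2r})$ is non-zero. By Lemma \ref{lem:theta} it comes from $H^0(C_{2r-1})$, and so by Lemma \ref{lem:Q}(ii) it comes from a non-zero cycle $\varphi\in C_0$ of bidegree $(0,-n+2)$.

The chains of $C_0=\CKh(\tau_r)$ in this bidegree have a basis $\varphi_1,\dots,\varphi_n$, where $\varphi_i$ is obtained from $\psi$ by changing the $i$th label to $v_+$. Every generator $\sigma_i$ occurs in $\tau_r$, and the merge map at such a crossing forces $\varphi_i$ and $\varphi_{i+1}$ to have the same coefficient in any cycle. Hence $\varphi=\varphi_1+\dots+\varphi_n$. Since $[\varphi]$ is in the image of $\delta$, there is a chain $z\in C$ with $h=-1$ and $dz=\varphi$. Then
\[ d(x_1z)=x_1\varphi=\psi. \]

\emph{Step 2: $\kappa(\beta_r)\le2r$.} By \eqref{eq:top} we have $z\in\G_{n-1}$, while $dz=\varphi\in\G_1\subset\G_{n-2}$. So $z$ defines a class $[z]$ in the summand $H^{-1}(\G_{n-1}/\G_{n-2})$ of $H^{-1}(\gr C)$. By Lemma \ref{lem:Q}(i), the map $H^{-1}(\gr C)\to H^{-1}(\gr Q)$ is injective. The dot $x_1$ acts by zero on $H(\gr Q)$, because a dot on a non-trivial circle strictly lowers $k$. Therefore $[x_1z]=0$ in $H(\G_{n-1}/\G_{n-2})$. That is, $x_1z$ differs by a boundary from some $y\in\G_{n-2}$. As $dy=\psi$, we get $\kappa(\beta_r)\le2(n-2)=2r$.

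\emph{Step 3: $\lambda(\beta_r)\ge r$.} Let $u\in M(\beta_r)$ satisfy $\partial u=1$. We must show that $\mm^ru\ne0$. Monomials in the dots are homogeneous, so we may replace $u$ by its component in bidegree $(-1,-n)$. Since $\psi\in C_{2r}$, the projection $C\to Q$ induces an $R$-linear map $M(\beta_r)\to H(Q)$. Let $\bar u$ be the image of $u$. Then $\delta\bar u=[\psi]\in H^0(C_{2r})$, which is non-zero by Lemma \ref{lem:Q}(ii). So $\bar u\neq0$, and its bidegree shows that
\[ \bar u=(a_0x_0+\dots+a_rx_r)\one \]
with some $a_i\ne0$. The product of the $r$ variables other than $x_i$ takes $\bar u$ to $x_0\cdots x_r\one\ne0$. Thus $\mm^ru\ne0$.

By Proposition \ref{prop:bound},
\[ 2r\le2\lambda(\beta_r)\le\kmin(\bar\beta_r)\le\kappa(\beta_r)\le2r. \qedhere \]
\end{proof}

\subsection{An upper bound}

\begin{Prop}\label{prop:odd}
If $n\ge3$ is odd and $\beta\in B_n$ has $\kappa(\beta)<\infty$, then $\kappa(\beta)\le2n-4$.
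\end{Prop}

\begin{proof}
Let $\nu$ send a generator to the sum of all generators obtained from it by changing one label $v_-$ to $v_+$. Shumakovitch \cite{Sh} showed that $\nu$ is a chain map over $\F$. It preserves $h$.

Let $\zeta$ be the sum of the dots at the $n$ points where a radial arc meets the diagram. A trivial circle contains an even number of these points, and a non-trivial circle contains an odd number. So $\zeta$ acts as the sum of one dot on each non-trivial circle, and $\zeta(\G_j)\subset\G_{j-1}$.

Suppose that $dy=\psi$, with $y$ in degree $h=-1$. By \eqref{eq:top}, $\nu y\in\G_{n-1}$, so $\zeta\nu y\in\G_{n-2}$. Finally, $d(\zeta\nu y)=\zeta\nu\psi=n\psi=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(i)]
For $1\le r\le n-2$, the image of $\beta_r$ in $B_n$ has $\kappa=2r$. For odd $n$, Proposition \ref{prop:odd} excludes all larger finite values.
\end{proof}

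\subsection{The braids of Khandhawit and Ng}

The main example of \cite{HS} is the following pair of $4$-braids from \cite{KN}:
\begin{align*}
A(a,b)&=\sigma_3\sigma_2^{-2}\sigma_3^{2a+2}\sigma_2\sigma_3^{-1}\sigma_1^{-1}\sigma_2\sigma_1^{2b+2},\\
B(a,b)&=\sigma_3\sigma_2^{-2}\sigma_3^{2a+2}\sigma_2\sigma_3^{-1}\sigma_1^{2b+2}\sigma_2\sigma_1^{-1}.
\end{align*}
Hubbard and Saltz computed that $\kappa(A(a,b))=4$ and $\kappa(B(a,b))=2$ for $a,b\in\{0,1,2\}$, and left the other cases open. These follow from their computation and a filtered version of the twist stability of $[\psi]$ proved by Hubbard and Lee \cite{HL}.

\begin{Prop}\label{prop:stable}
Let $\beta$ be a braid word with $c$ negative letters. Then $\kappa(\beta\sigma_i^t)$ is independent of $t$ for $t\ge c$. In particular, $\kappa(A(a,b))=4$ and $\kappa(B(a,b))=2$ for all $a,b\ge0$.
\end{Prop}

\begin{proof}
Resolving one crossing gives a surjection $\CKh(\beta\sigma_i^{t+1})\to\CKh(\beta\sigma_i^t)$ which preserves $k$ and $\psi$. Up to a shift in $q$, its kernel is $\kb{\beta\sigma_i^te_i}[1-c]$. Removing $t$ kinks shows that the kernel is filtered homotopy equivalent to a complex supported in $h\ge t+1-c$. So for $t\ge c$ and every $j$, the map
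\[ H^0(\G_j(\beta\sigma_i^{t+1}))\to H^0(\G_j(\beta\sigma_i^t)) \]
is injective, and $[\psi]$ vanishes on one side if and only if it vanishes on the other.

The words $A(a,b)$ and $B(a,b)$ have $c=4$. After cyclic permutations, the first statement lets us replace $a$ and $b$ by $\min\{a,1\}$ and $\min\{b,1\}$. These cases are among those computed in \cite[Section 4.1]{HS}.
\end{proof}

\section{Other coefficients}\label{sec:coeff}

In this section all complexes have coefficients in a field $\K$ of characteristic other than two. The material of Section \ref{sec:prelim} carries over with two changes of sign. Formula \eqref{eq:rho} becomes $\rho(y)=y\otimes v_--x_py\otimes v_+$. Also, moving a dot past a crossing multiplies its action on homology by $-1$ \cite{BLS}. A braidlike Reidemeister move induces a filtered homotopy equivalence, which takes $\psi$ to a non-zero multiple of $\psi$. So $\kappa^{\K}$ is a conjugacy class invariant. As before it is preserved by $B_n\subset B_{n+1}$, and by \eqref{eq:top} its finite values on $B_n$ lie between $2$ and $2n-2$.

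Lemma \ref{lem:Q} and statements \eqref{eq:count} and \eqref{eq:embed} hold over $\K$ with the same proofs. Lemma \ref{lem:theta} changes as follows.

\begin{Lem}\label{lem:thetaK}
Over $\K$, for odd $m\ge3$, the kernel of $\theta_m$ equals the kernel of $x_0$ on $H(Q_m)$.
\end{Lem}

\begin{proof}
The computation in Lemma \ref{lem:theta} now gives $\theta_m[\rho(y)]=\pm[x_{p'}y-x_py]$. In traveling from $p$ to $p'$ along the link we pass $m-2+2r$ crossings, which is an odd number. So $\theta_m[\rho(y)]=\pm2x_0[y]$. The map $\rho$ commutes with $x_0$ and is an isomorphism on homology.
\end{proof}

\begin{Prop}\label{prop:K}
$\kappa^{\K}(\beta_r)=2r+2$ for all $r\ge0$.
\end{Prop}

\begin{proof}
For $\beta_0=\sigma_1^{-1}$, the trivial circle labeled $v_-$ has boundary $\psi$, so $\kappa^{\K}=2$. Let $r\ge1$, and keep the notation of the proof of Theorem \ref{thm:min}.

The image of the embedding \eqref{eq:embed} is the kernel of $\delta$, so by Lemma \ref{lem:thetaK} it lies in the span of $v_-$. This lowers the bound in Lemma \ref{lem:vanish} by two, and so $H^{-1,-n}(C)=0$. Hence $\delta(x_0\one)\ne0$. On the other hand, $\theta_{2r+1}(x_0\one)=0$ by Lemma \ref{lem:thetaK}. As in Step 1 above, $\delta(x_0\one)$ therefore comes from $H^{0,-n}(C_0)$, which is spanned by $[\psi]$. Thus $\psi$ is a boundary in $C$, and $\kappa^{\K}(\beta_r)\le2n-2=2r+2$.

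Now suppose that $dy=\psi$ with $y\in\G_{n-2}$. We may assume that $y$ has bidegree $(-1,-n)$. Its image $\bar y\in H(Q)$ satisfies $\delta\bar y=[\psi]\ne0$, and $\theta_{2r+1}\bar y=0$ because $\psi\in C_{2r-1}$. By Lemma \ref{lem:thetaK}, $\bar y$ is a non-zero multiple of $x_0\one$, which has $k=r=n-2$. But $y$ is supported in $k\le n-4$, and the equivalence of Lemma \ref{lem:Q} is a filtered map to a complex with zero differential. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(ii)]
By Proposition \ref{prop:K}, the images of $\beta_0,\dots,\beta_{n-2}$ in $B_n$ realize the values $2,4,\dots,2n-2$. There are no other finite values.
\end{proof}

\end{document}
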